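# Stable metrics on reflexively representable groups: a direct construction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ben Yaacov, Berenstein and Ferri proved that a metrisable group is reflexively representable if and only if it has a compatible left-invariant stable metric. They construct a stable pre-metric and then repair its triangle inequality by an induction over the dyadic rationals. We show that no repair is needed. The supremum of a suitable sequence of weakly almost periodic bump functions already defines a metric, and its triangle inequality follows from two one-line estimates.

## 1. The theorem and earlier work

Throughout, $G$ is a topological group with identity $e$, and $d$ is a left-invariant metric inducing its topology. A bounded continuous function on $G$ is *weakly almost periodic* if its left translates form a relatively weakly compact subset of $C_b(G)$.

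A function $K$ on $G\times G$ has *commuting limits* along sequences $(s_n)$, $(t_m)$ if
$$
\lim_{n,\mathcal U}\lim_{m,\mathcal V}K(s_n,t_m)=\lim_{m,\mathcal V}\lim_{n,\mathcal U}K(s_n,t_m)
$$
for all ultrafilters $\mathcal U,\mathcal V$ on $\mathbb N$. Following Krivine and Maurey [7], a metric $\delta$ is *stable* if it has commuting limits along all $\delta$-bounded sequences.

**Theorem** (Ben Yaacov–Berenstein–Ferri [2, Proposition 3.2 and Theorem 3.3]). *The following are equivalent.*

**(a)** *The weakly almost periodic functions induce the topology of $G$.*

**(b)** *There is a left-invariant stable metric on $G$ that is uniformly equivalent to $d$.*

As in [2], a group satisfying (a) is called *reflexively representable*. The name comes from an earlier theorem of Shtern [10] and Megrelishvili [8]: (a) holds if and only if $G$ embeds, as a topological group, in the linear isometry group of a reflexive Banach space with the strong (equivalently, weak) operator topology.

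### Previous proofs

Chaatit [3] proved that the additive group of a separable stable Banach space is reflexively representable. The general theorem is due to [2], and its substantial direction is (a)⇒(b).

The proof in [2] sums weakly almost periodic bump functions to obtain a pre-metric $h$, which may fail the triangle inequality. All of Section 2 of that paper is then spent finding a continuous $\varphi$ such that $\varphi\circ h$ is a metric. This uses a technique from [1]. One introduces a two-variable "triangle deficiency" function, regularises it to be upper semicontinuous, and chooses a radius for every dyadic rational by an induction whose verification has four cases.

Gómez [5] extended the theorem to other algebras of uniformly continuous functions, using the same correction procedure. Such an extension also appears in Ferri–Gómez–Neufang [4]. The simplest earlier proof I know is the one in [2] and [5]; of [4] I have seen only the abstract.

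### What is new

The contribution is the proof. We keep the bump functions of [2] and make two changes:

- We take their supremum instead of their sum.
- We choose each bump so narrow that the earlier ones barely vary at its scale.

The result is then already a metric, by the lemma in Section 3. This removes the deficiency function, its regularisation, the dyadic induction and the correction function. Choosing neighbourhoods recursively is familiar from the Birkhoff–Kakutani theorem, but we do not need that theorem's infimum over chains.

Sections 2 and 3 prove the full theorem, with no assumption of separability, completeness or boundedness. Section 4 is a supplement showing that the same lemma also gives the correction theorem of [2] in a few lines.

## 2. Two classical facts

Both facts are also used as background in [2].

**Grothendieck's criterion** [6]. *A bounded continuous function $f$ is weakly almost periodic if and only if $(s,t)\mapsto f(st)$ has commuting limits along all sequences.*

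The criterion passes to real and imaginary parts, so we work with the set $W$ of real-valued weakly almost periodic functions. It is immediate from the criterion that $W$ contains the constants and is closed under linear combinations, finite maxima and minima, uniform limits and left translations. Since $(st)^{-1}=t^{-1}s^{-1}$, it is also closed under replacing $f(x)$ by $f(x^{-1})$.

**Uniform continuity** (see [11], after Theorem 5.3). *If $f\in W$, then $\sup_{x\in G}|f(xu)-f(x)|\to0$ as $u\to e$.*

For completeness, the appendix derives the second fact from the first. Thus the equivalence of (a) and (b) depends on no quoted result except Grothendieck's criterion.

## 3. The proof

**Lemma.** *Let $X$ be a set. For $n\ge1$, let $p_n\colon X\times X\to[0,2^{-n}]$ be symmetric and vanish on the diagonal. Suppose that, for all $k<n$ and all $x,y,z\in X$,*
$$
p_n(y,z)<2^{-n}\quad\Longrightarrow\quad p_k(x,z)\le p_k(x,y)+2^{-n-1}. \tag{1}
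$$
*Then $\delta=\sup_n p_n$ is a pseudometric.*

*Proof.* We must show that $\delta(x,z)\le\delta(x,y)+\delta(y,z)$. Exchanging $x$ and $z$ if necessary, assume that $t:=\delta(y,z)\le\delta(x,y)$. It suffices to show that $p_k(x,z)\le\delta(x,y)+t$ for each $k\ge1$.

If $t=0$, let $n\to\infty$ in (1). Otherwise choose $n\ge0$ with $2^{-n-1}\le t<2^{-n}$. If $k\ge n$, then
$$
p_k(x,z)\le 2^{-n}\le 2t\le\delta(x,y)+t.
$$
If $k<n$, then (1) applies because $p_n(y,z)\le t<2^{-n}$, and gives
$$
p_k(x,z)\le p_k(x,y)+2^{-n-1}\le\delta(x,y)+t.\qquad\blacksquare
$$

### Proof of (a)⇒(b)

*Bump functions.* For every neighbourhood $U$ of $e$ there is $f\in W$ with
$$
0\le f\le1,\qquad f(e)=0,\qquad f(x^{-1})=f(x),\qquad f=1\text{ outside }U.
$$
Indeed, by (a), after subtracting constants and rescaling, there are $g_1,\dots,g_m\in W$ that vanish at $e$ and satisfy $\{x:\max_i|g_i(x)|<1\}\subseteq U$. Take
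$$
f(x)=\min\Bigl\{1,\ \sum_{i=1}^m\bigl(|g_i(x)|+|g_i(x^{-1})|\bigr)\Bigr\}.
$$
Call such an $f$ a *bump for $U$*.

*Construction.* We define $f_1,f_2,\ldots\in W$ recursively. Given $f_k$ for $k<n$, use uniform continuity to choose a neighbourhood $U_n\subseteq\{u:d(e,u)<2^{-n}\}$ of $e$ such that
$$
|f_k(xu)-f_k(x)|\le2^{-n-1}\qquad(k<n,\ x\in G,\ u\in U_n). \tag{2}
$$
Let $f_n$ be $2^{-n}$ times a bump for $U_n$. Put
$$
\ell=\sup_n f_n,\qquad \delta(x,y)=\ell(x^{-1}y).
$$

*Triangle inequality.* The functions $p_n(x,y)=f_n(x^{-1}y)$ are symmetric and vanish on the diagonal. If $p_n(y,z)<2^{-n}$, then $y^{-1}z\in U_n$. Since $x^{-1}z=(x^{-1}y)(y^{-1}z)$, condition (2) gives (1). By the lemma, $\delta$ is a pseudometric, and it is clearly left-invariant.

*Stability.* The function $\ell$ is the uniform limit of $\max(f_1,\dots,f_n)$, so $\ell\in W$. By Grothendieck's criterion, $\delta(s,t)=\ell(s^{-1}t)$ has commuting limits along all sequences.

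*Uniform equivalence.* The function $\ell$ is continuous, $\ell(e)=0$, and $d$ is left-invariant. So $\delta(x,y)\to0$ uniformly as $d(x,y)\to0$. Conversely,
$$
\delta(x,y)<2^{-n}\ \Longrightarrow\ x^{-1}y\in U_n\ \Longrightarrow\ d(x,y)<2^{-n}.
$$
Hence $\delta$ is a metric uniformly equivalent to $d$. ∎

### Proof of (b)⇒(a)

This is the argument of [2], with a shorter treatment of unbounded sequences. Let $\delta$ be as in (b), and put $f(x)=\min\{1,\delta(e,x)\}$. This function is continuous and its left translates induce the topology, so it suffices to show that $f\in W$.

Fix sequences $(s_n),(t_m)$ and ultrafilters $\mathcal U,\mathcal V$. Put $a_n=\delta(e,s_n^{-1})$ and $b_m=\delta(e,t_m)$. Then
$$
f(s_nt_m)=\min\{1,\delta(s_n^{-1},t_m)\}\ \ge\ \min\{1,|a_n-b_m|\}.
$$

Suppose that $\lim_{\mathcal U}a_n$ and $\lim_{\mathcal V}b_m$ are both finite. Replacing the terms outside suitable members of $\mathcal U$ and $\mathcal V$ by $e$ makes $(s_n^{-1})$ and $(t_m)$ bounded and changes no limit. The two iterated limits of $f(s_nt_m)$ then agree by stability.

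Otherwise, both iterated limits of $|a_n-b_m|$ are $\infty$, so both iterated limits of $f(s_nt_m)$ equal $1$. Grothendieck's criterion gives $f\in W$. ∎

## 4. Two by-products

**Other algebras.** Apart from the stability conclusion, the proof of (a)⇒(b) used only uniform continuity and the closure properties of $W$. Let $A$ be any uniformly closed vector lattice of bounded, uniformly continuous real functions on $G$. Assume that $A$ contains the constants, is closed under $f(x)\mapsto f(x^{-1})$, and induces the topology. The same proof gives a left-invariant metric $\delta$, uniformly equivalent to $d$, with $\delta(e,\cdot)\in A$.

In particular, this applies to the real part of an inversion-invariant unital $C^*$-algebra of uniformly continuous functions that induces the topology; compare [4, 5].

**The correction theorem.** Although we did not need it, the existence assertion of [2, Theorem 2.8] also follows from the lemma.

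**Corollary.** *Let $h\colon X\times X\to[0,\infty)$ be symmetric and vanish exactly on the diagonal. Suppose that for every $\varepsilon>0$ there is $r>0$ such that, for all $x,y,z\in X$,*
$$
h(y,z)<r\quad\Longrightarrow\quad|h(x,z)-h(x,y)|<\varepsilon.
$$
*Then there is a continuous nondecreasing $\varphi\colon[0,\infty)\to[0,\infty)$, vanishing exactly at $0$, such that $\varphi\circ h$ is a metric. In particular, this metric is uniformly equivalent to $h$.*

*Proof.* We choose $r_n>0$ recursively and put $\varphi_n(t)=2^{-n}\min\{1,t/r_n\}$. The finitely many $\varphi_k$ with $k<n$ are Lipschitz, so we can choose $r_n$ such that
$$
h(y,z)<r_n\quad\Longrightarrow\quad|\varphi_k(h(x,z))-\varphi_k(h(x,y))|\le2^{-n-1}\qquad(k<n).
$$
Then the functions $p_n=\varphi_n\circ h$ satisfy (1). The function $\varphi=\sup_n\varphi_n$ is nondecreasing and vanishes exactly at $0$. It is continuous, being a uniform limit of finite maxima. By the lemma, $\varphi\circ h$ is a metric. ∎

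## Appendix. Uniform continuity from the double limit criterion

This classical fact is usually deduced from the Ellis–Lawson joint continuity theorem (see [9] for that theorem). For metrisable groups there is a direct gliding-hump argument. Write $|g|=d(e,g)$.

Suppose the fact fails for some $f\in W$. Passing to subsequences, we find $x_n\in G$ and $u_n\to e$ with
$$
f(x_n)\to\alpha,\qquad f(x_nu_n)\to\beta\ne\alpha.
$$
Fix a nonprincipal ultrafilter $\mathcal U$ and put $F(g)=\lim_{n,\mathcal U}f(x_ng)$. If $g_m\to e$, then Grothendieck's criterion and the continuity of $f$ give $\lim_{m,\mathcal V}F(g_m)=\alpha$ for every nonprincipal $\mathcal V$. Hence $F(g)\to\alpha$ as $g\to e$.

Start with $b_0=e$ and $r_0=1$. At step $i\ge1$, choose $n\ge i$ such that $(y_i,v_i):=(x_n,u_n)$ satisfies
$$
|v_i|\le r_{i-1}/2,\qquad\bigl|f(y_ib_{i-1}^{-1}b_j)-F(b_{i-1}^{-1}b_j)\bigr|<1/i\quad(0\le j<i). \tag{3}
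$$
This is possible because the set of such $n$ belongs to $\mathcal U$. Put $a_i=y_ib_{i-1}^{-1}$ and $b_i=b_{i-1}v_i$. By continuity of $f$, choose $0<r_i\le r_{i-1}/2$ such that
$$
|f(y_iv_ig)-f(y_iv_i)|<1/i\qquad\text{whenever }|g|\le r_i. \tag{4}
$$
Since $d(b_{k-1},b_k)=|v_k|\le r_{k-1}/2$, summing a geometric series gives $d(b_i,b_j)\le r_i$ for $i\le j$.

If $j\ge i$, then $a_ib_j=y_iv_i\,b_i^{-1}b_j$, so (4) gives $|f(a_ib_j)-f(y_iv_i)|<1/i$. Therefore
$$
\lim_{i,\mathcal U}\lim_{j,\mathcal U}f(a_ib_j)=\beta.
$$
If $j<i$, then $|b_{i-1}^{-1}b_j|\le r_j$, so (3) gives $|f(a_ib_j)-\alpha|\le 1/i+\sup_{|g|\le r_j}|F(g)-\alpha|$. Therefore
$$
\lim_{j,\mathcal U}\lim_{i,\mathcal U}f(a_ib_j)=\alpha.
$$
This contradicts Grothendieck's criterion. ∎
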